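\documentclass[11pt]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Fb}{{\mathbb F}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title{Cantor systems and the rank of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Free groups of different rank can act on a Cantor set with the same orbits and continuous orbit cocycles. We determine when this happens for a given free, minimal and amenable action of $\Fb_n$. For $m\neq n$, the action is topologically orbit equivalent to an action of $\Fb_m$ if and only if $(m-n)[1]=0$ in $K_0$ of the crossed product and $K_1$ has rank at least $m$, or at least $m+1$ when the action factors onto the boundary of $\Fb_n$. More generally, for every free, minimal and amenable Cantor action of a virtually free group, we describe in terms of homology all groups that have a topologically orbit equivalent action.
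\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is how much a Cantor minimal system remembers of the group that acts. Medynets, Sauer and Thom~\cite{MST} proved that two finitely generated groups have topologically orbit equivalent free Cantor actions exactly when they are bi-Lipschitz equivalent; see also~\cite{Li-qi}. By a theorem of Papasoglu~\cite{Pap}, this applies to any two non-abelian free groups of finite rank. These actions are built from a bi-Lipschitz map, and so they are tailored to the pair of groups. The construction does not say which groups produce the orbits of a \emph{given} system, that is, which groups occur in its orbit equivalence category in the sense of~\cite[Section~4]{MST}. In ergodic theory, the question for free groups is settled by theorems of Gaboriau~\cite{Gab} and Hjorth~\cite{Hj}: an ergodic, measure preserving, treeable equivalence relation comes from a free action of $\Fb_m$ precisely when its cost is $m$. A Cantor system that forgets the rank has no invariant probability measure, so cost is not available for it.

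We answer the question for all free, minimal and amenable Cantor actions of virtually free groups. The cost is replaced by an Euler class in the zeroth homology of the system. There is a second obstruction, which has no counterpart in Hjorth's theorem: the first homology must be large enough. We show that there are no others. For an action of $\Fb_n$ the answer can be read off from the $K$-theory of the crossed product, once it is known whether the system factors onto $\partial\Fb_n$. For instance, there is a system of $\Fb_2$ that is topologically orbit equivalent to a system of $\Fb_3$ but to none of $\Fb_4$. At the other extreme, the orbits of $\Fb_2$ on the product of its boundary and its profinite completion are produced by every finitely generated group quasi-isometric to $\Fb_2$. The main results are Theorems~\ref{thm: main} and~\ref{thm: free}. The obstructions apply to all free minimal actions. Their sufficiency is proved only for amenable ones, and the general case is left open.

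The model for describing orbit structure by $K$-theory is the work of Giordano, Putnam and Skau~\cite{GPS} on $\Zb$-actions. For free groups, the closest earlier work known to us is that of Suzuki~\cite{Suz}. He computes the $K$-theory of many amenable minimal systems, and he classifies certain products of boundary actions and odometers up to topological orbit equivalence; within that family the rank is an invariant. See also~\cite{ES, Li-coe}. Our proof takes place on bundles of trees over the system, which are introduced in Section~\ref{sec: models}. The results are stated in Section~\ref{sec: results}. In Section~\ref{sec: weights} we translate the homological conditions into a finitely additive measure on the ends of the trees. In Section~\ref{sec: realization} we turn such a measure into a group action by two rounds of edge slides.

\section{Basic definitions}

By a \emph{virtually free group} we mean a finitely generated group with a non-abelian free subgroup of finite index. Ranks of free groups are finite and at least $2$. Throughout, $\Gamma$ is a virtually free group acting freely and minimally on a Cantor set $X$, and $R$ is the orbit equivalence relation.

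We identify $X$ with $X\times\{0\}\subset X\times\Nb$ and call the sets $\Gamma x\times\Nb$ \emph{leaves}. A map between compact open subsets of $X\times\Nb$ is \emph{admissible} if it is locally of the form $(x,i)\mapsto(\gamma x,j)$. Since the action is free, two admissible maps agree on a clopen set.

\begin{definition}
Let $U\subset X\times\Nb$ be non-empty, compact and open. A group $\Lambda$ \emph{generates} $R|_U$ if it acts freely on $U$ by admissible homeomorphisms, and the orbits are the intersections of $U$ with the leaves.
\end{definition}

Thus $\Lambda$ generates $R=R|_X$ if and only if some free action of $\Lambda$ is \emph{topologically orbit equivalent} to the given one in the sense of~\cite{MST}: the orbits agree and both orbit cocycles are continuous. This relation is also called continuous orbit equivalence.

\begin{theorem}[{\cite[Theorem~3.2]{MST}}]
Two finitely generated groups are bi-Lipschitz equivalent exactly when they have topologically orbit equivalent free Cantor actions.
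\end{theorem}

A group that generates $R$ is generated by the finitely many values of the cocycle on the generators of $\Gamma$. It is therefore quasi-isometric to $\Gamma$, and hence virtually free by the theorems of Stallings and Dunwoody (see~\cite{DK}). So only virtually free groups need to be considered.

We write $H_i=H_i(\Gamma,C(X,\Zb))$. Call two compact open subsets of $X\times\Nb$ \emph{equidecomposable} if there is an admissible bijection between them. The equivalence classes, called \emph{types}, form a monoid under disjoint union, whose Grothendieck group is $H_0$. The class of $U$ in $H_0$ is denoted by $[U]$. We write $U\preceq U'$ if there is an admissible injection $U\to U'$. For $\Gamma=\Fb_n$ the Pimsner--Voiculescu sequence~\cite{PV} gives
\begin{equation}\label{eq: PV}
\bigl(K_0(C(X)\rtimes_r\Fb_n),[1]\bigr)\cong(H_0,[X]),\qquad K_1(C(X)\rtimes_r\Fb_n)\cong H_1 .
\end{equation}

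The action is \emph{amenable} if there are continuous maps $x\mapsto\theta^x_j\in\operatorname{Prob}(\Gamma)$ such that $\sup_x\|\gamma\theta_j^x-\theta_j^{\gamma x}\|_1\to0$ for each $\gamma\in\Gamma$. It has a \emph{boundary factor} if there is a continuous equivariant map from $X$ to the Gromov boundary $\partial\Gamma$. Actions with a boundary factor are amenable, see~\cite[Section~5.3]{BO}.

For graphs we use the conventions of Serre~\cite{Ser}. An edge is a pair $\{h,\bar h\}$ of \emph{half-edges}, and $o(h)$ is the origin of $h$. In a tree, the \emph{half-tree} of $h$ is the component containing $o(\bar h)$ once the edge is removed, and the \emph{shadow} of $h$ is the set of ends of this half-tree. A half-edge \emph{leaves} a subtree $Q$ if $o(h)\in Q$ and $o(\bar h)\notin Q$.

Every virtually free group $\Lambda$ is the fundamental group of a finite connected graph of finite groups $\Lambda_v,\Lambda_e$. We always choose one whose Bass--Serre tree $\cT_\Lambda$ has no vertex of degree one. The ends of $\cT_\Lambda$ form the Cantor set $\partial\Lambda$. We use three standard facts.
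\begin{enumerate}
\item[(T1)] The Euler characteristic $\sum_v|\Lambda_v|^{-1}-\sum_{\{e,\bar e\}}|\Lambda_e|^{-1}$ is negative.
\item[(T2)] Every half-tree of $\cT_\Lambda$ has a translate inside any other half-tree.
\item[(T3)] The number of vertices of a finite subtree of $\cT_\Lambda$ is at most a constant times the number of half-edges leaving it.
\end{enumerate}
Here (T2) comes from the north--south dynamics of hyperbolic elements, and (T3) from the non-amenability of $\Lambda$.

Apply this to $\Gamma$. Each finite subgroup has a clopen fundamental domain in $X$, which we identify with the quotient. The \emph{Euler class} of the action is
\[
\chi=\sum_v\,[\Gamma_v\backslash X]-\sum_{\{e,\bar e\}}[\Gamma_e\backslash X]\in H_0 .
\]
For $\Gamma=\Fb_n$ we have $\chi=(1-n)[X]$.

\section{Tree models}\label{sec: models}

\begin{definition}
A \emph{tree model} $T$ consists of compact open sets $Y,D\subset X\times\Nb$ of vertices and half-edges, an admissible map $o\colon D\to Y$, and an admissible fixed point free involution $h\mapsto\bar h$ of $D$, such that the resulting graph is a tree on every leaf. It is \emph{pruned} if no vertex has degree one.
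\end{definition}

The \emph{standard model} is $\Gamma\backslash(X\times\cT_\Gamma)$, embedded in $X\times\Nb$ by means of clopen fundamental domains. It is pruned, and each of its leaves is a copy of $\cT_\Gamma$.

The following remarks are used without further comment. In a tree model the degrees are bounded, and the ball of radius $r$ depends on its centre in a locally constant way. Admissible maps between subsets of $Y$ have bounded displacement. Hence any two models are quasi-isometric on each leaf, and the Cantor set of ends of a leaf does not depend on the model. By minimality, a non-empty clopen subset of $Y$ is coarsely dense in all leaves, with a uniform constant. By freeness, any compact open set has a finite clopen partition which separates the points of each leaf that are at distance at most $r$. Such a partition can be used to break ties, so every choice that we make within a bounded distance is understood to be locally constant.

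An \emph{orientation} is a continuous function $u\colon D\to\{0,1\}$ with $u(h)+u(\bar h)=1$. For a function $z$ on $D$ put $\partial z(y)=\sum_{o(h)=y}z(h)$. Let $C_1$ be the group of continuous functions $z\colon D\to\Zb$ with $z(\bar h)=-z(h)$. It is free abelian, being isomorphic to the group of continuous integer valued functions on a Cantor set. Every compact open set has an admissible map to $Y$, and any two such maps are joined by geodesics. Therefore
\begin{equation}\label{eq: coker}
\operatorname{coker}\bigl(\partial\colon C_1\to C(Y,\Zb)\bigr)=H_0 .
\end{equation}

\begin{definition}
Let $A$ be an abelian group and $\eps\in A$. An \emph{$(A,\eps)$-weight} is a locally constant function $W\colon D\to A$ with
\[
W(h)+W(\bar h)=\eps\quad(h\in D),\qquad \partial W(y)=\eps\quad(y\in Y).
\]
\end{definition}

For a finite set $M$ of half-edges we write $W(M)=\sum_{h\in M}W(h)$. The half-edges leaving a finite subtree have total weight $\eps$. So a weight defines, on the clopen sets of ends of each leaf, a finitely additive $A$-valued measure of total mass $\eps$, for which the shadow of $h$ has measure $W(h)$.

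An \emph{end selection} is an orientation $u$ with $\partial u=1$. Equivalently, it is a $(\Zb,1)$-weight whose measures are point masses. There is at most one end selection. Indeed, the vertices at which two of them differ form a clopen set that is contained in a line in each leaf, and such a set is not coarsely dense.

We use three \emph{moves} on tree models. Let $J\subset D$ be clopen with $\bar J=J$.
\begin{enumerate}
\item If the components of $J$ are finite, they are uniformly finite by compactness, and the \emph{contraction} of $J$ collapses each of them to a vertex. Restriction to $D\setminus J$ is a bijection on weights.
\item An \emph{expansion} is the inverse of a contraction.
\item Let $M\subset D\setminus J$ be clopen, and let $\kappa\colon M\to J$ be admissible with $o(\kappa(h))=o(h)$. The \emph{slide} along $\kappa$ moves the origin of each $h\in M$ to the other endpoint of $\kappa(h)$. We call the edges in $J$ the \emph{rails}. A weight $W$ is left unchanged outside $J$, and on $J$ it is replaced by
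\begin{equation}\label{eq: slide}
W'(h)=W(h)+W(\kappa^{-1}(h))-W(\kappa^{-1}(\bar h)).
\end{equation}
\end{enumerate}
A slide changes neither the forest $J$ nor the graph obtained by collapsing its components. So the result is again a tree model, even if these components are infinite. In all three cases the old and the new weight define the same measure on ends. Sliding is a standard operation on measured graphings, compare~\cite{Gab}. The next proof uses the folds of Stallings~\cite{Sta}.

\begin{lemma}\label{lem: folding}
Any two tree models are related by finitely many moves.
\end{lemma}

\begin{proof}
Let $T,T'$ be models, and choose an admissible map $\varphi\colon Y\to Y'$. Its fibres are finite. It sends each edge of $T$ to a geodesic of locally constant length. After subdividing edges, which is an expansion, and contracting those whose image has length zero, $\varphi$ is a morphism of graphs. Its fibres have uniformly bounded diameter.

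Partition $Y'$ into finitely many clopen sets, none of which contains two adjacent vertices, and let $Z$ be one of them. At each vertex of $\varphi^{-1}(Z)$, group the half-edges by their images. In each group choose one half-edge as a rail and slide the others along it. The edges that were moved now join vertices in the same fibre, so they can be contracted. The effect is to fold each group to a single edge.

Do this once for every part $Z$. A geodesic between distinct points of a fibre contains two consecutive edges with the same image, and these get folded. So the maximal diameter of the fibres decreases. After finitely many repetitions $\varphi$ is injective. Its image is then a coarsely dense subtree in each leaf, and $T$ is obtained from $T'$ by contracting the edges outside the image.
\end{proof}

\begin{corollary}\label{cor: invariants}
Let $T$ be any tree model.
\begin{enumerate}
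\item $H_1\cong\ker(\partial\colon C_1\to C(Y,\Zb))$. In particular, $H_1$ is free abelian.
\item $[1-\partial u]=\chi$ for every orientation $u$.
\item $T$ has an end selection if and only if the action has a boundary factor. In that case $\chi=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The kernel in (1) is the group of $(\Zb,0)$-weights, so moves preserve it. They also preserve end selections. The class in (2) is the class of the vertices minus that of the edges. A slide changes neither, and a contraction removes equidecomposable sets of both. It thus suffices to treat the standard model. There (2) and (3) hold by definition. For (1), the complex $C_1\to C(Y,\Zb)$ is the chain complex of $\cT_\Gamma$ tensored over $\Gamma$ with $C(X,\Zb)$. It computes $H_*$ because $C(X,\Zb)$ is a free module over every finite subgroup.
\end{proof}

\section{The groups that generate a Cantor system}\label{sec: results}

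Fix a second virtually free group $\Lambda$ together with its graph of groups. Let $V$ be the set of vertices and $E$ the set of half-edges of this graph. Let $E^+\subset E$ contain one half of each edge, and put $i(e)=[\Lambda_{o(e)}:\Lambda_e]$. The \emph{label} of a vertex or half-edge of $\cT_\Lambda$ is its image in $V$ or $E$.

Let $\tilde A$ be the abelian group generated by $E$ and a symbol $\eps$, subject to $e+\bar e=\eps$ for all $e$. It is free on $E^+\cup\{\eps\}$. Put
\[
\rho_v=\sum_{o(e)=v}i(e)\,e-\eps\in\tilde A,\qquad A=\tilde A/\langle\rho_v\mid v\in V\rangle .
\]
Groups of this kind appear in the study of invariant distributions on the boundary of a tree, compare~\cite{Rob}. For coefficients $x_v$ in any abelian group we have
\begin{equation}\label{eq: expand}
\sum_vx_v\otimes\rho_v=\sum_{e\in E^+}\bigl(i(e)x_{o(e)}-i(\bar e)x_{o(\bar e)}\bigr)\otimes e-\Bigl(\sum_vx_v-\sum_{e\in E^+}i(\bar e)x_{o(\bar e)}\Bigr)\otimes\eps .
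\end{equation}
Suppose this vanishes for integers $x_v$. Then $|\Lambda_v|x_v$ is independent of $v$, and (T1) forces it to be zero. So the $\rho_v$ are linearly independent.

\begin{definition}
A family $x=(x_v)_{v\in V}$ in $H_0$ \emph{solves the Euler equations} if
\[
i(e)x_{o(e)}=i(\bar e)x_{o(\bar e)}\quad(e\in E),\qquad \sum_vx_v-\sum_{e\in E^+}i(e)x_{o(e)}=\chi .
\]
By~\eqref{eq: expand}, this means that $\sum_vx_v\otimes\rho_v=-\chi\otimes\eps$.
\end{definition}

To a solution $x$ we attach an integer $d(x)$. Let $\tilde A^*=\Hom(\tilde A,\Zb)$, and put
\[
P=\begin{cases}\tilde A^*&\text{if the action has a boundary factor,}\\ \{\lambda\in\tilde A^*\mid\lambda(\eps)=0\}&\text{otherwise.}\end{cases}
\]
For a prime $p$, let $P_p\subset P/pP$ consist of the classes of those $\lambda$ for which $p$ divides every $\lambda(\rho_v)$. Define
\[
\beta_p\colon P_p\to H_0,\qquad\beta_p(\lambda)=\sum_v\frac{\lambda(\rho_v)}{p}\,x_v .
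\]
This is well defined, since replacing $\lambda$ by $\lambda+p\lambda'$ with $\lambda'\in P$ adds $-\lambda'(\eps)\chi$, which is zero in both cases. We set
\[
d(x)=\max_p\ \dim_{\Zb/p}\ker\beta_p\ \le\ |E^+|+1 .
\]

\begin{theorem}\label{thm: main}
Let a virtually free group $\Gamma$ act freely, minimally and amenably on a Cantor set $X$, and let $U\subset X\times\Nb$ be non-empty, compact and open. For a virtually free group $\Lambda$ the following are equivalent.
\begin{enumerate}
\item $\Lambda$ generates $R|_U$.
\item The Euler equations have a solution $x$ with $|\Lambda_v|\,x_v=[U]$ for all $v$ and $d(x)\le\rk H_1$.
\end{enumerate}
The implication from $(1)$ to $(2)$ holds without amenability.
\end{theorem}

Hence the class of groups that generate $R$ depends only on the triple $(H_0,[X],\chi)$, the rank of $H_1$, and whether there is a boundary factor. For free groups the criterion takes the following form.

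\begin{theorem}\label{thm: free}
Keep the assumptions of Theorem~\ref{thm: main}.
\begin{enumerate}
\item $\Fb_m$ generates $R|_U$ if and only if $\chi=(1-m)[U]$ and $\rk H_1\ge m$, and moreover $[U]$ has order exactly $m-1$ in case there is a boundary factor and $\rk H_1=m$.
\item Let $\Gamma=\Fb_n$ and $m\ne n$. The action is topologically orbit equivalent to a free action of $\Fb_m$ if and only if $(m-n)[1]=0$ in $K_0(C(X)\rtimes_r\Fb_n)$ and
\[
\rk K_1(C(X)\rtimes_r\Fb_n)\ge\begin{cases}m+1&\text{if there is a boundary factor,}\\ m&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor: universal}
Under the same assumptions, the following are equivalent.
\begin{enumerate}
\item Every virtually free group generates $R$.
\item $\Fb_m$ generates $R$ for every $m\ge2$.
\item $[X]=\chi=0$, and $H_1$ has infinite rank.
\end{enumerate}
\end{corollary}

\begin{example}
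Let $\Fb_2$ act diagonally on $X=\partial\Fb_2\times\widehat{\Fb}_2$, where $\widehat{\Fb}_2$ is the profinite completion. The action is free and amenable. It is minimal because every subgroup of finite index acts minimally on the boundary. There is a boundary factor, so $[X]=-\chi=0$. The cycles in the Cayley graph of a finite quotient of $\Fb_2$ pull back injectively to the standard model, so $H_1$ has infinite rank. Thus this one system is generated by every virtually free group.
\end{example}

\begin{example}
Let $n\ge3$, and let $S$ be a homeomorphism of a Cantor set $Z$ such that $S^2$ is minimal. View $\partial\Fb_n$ as the space of infinite reduced words. Let $\Fb_n$ act on $X=\partial\Fb_n\times Z$ by $\gamma(\xi,z)=(\gamma\xi,S^{b(\gamma,\xi)}z)$, where $b$ is the Busemann cocycle: for a letter $s$ we have $b(s,\xi)=1$ if $s\xi$ is reduced, and $b(s,\xi)=-1$ otherwise.

The action has a boundary factor. It is free, since $b(\gamma,\xi)\ne0$ if $\gamma\neq1$ fixes $\xi$. It is minimal, since $S$ is minimal and $\xi$ can be moved into a given cylinder by prefixing a word of any sufficiently large length. By Corollary~\ref{cor: invariants}, $H_1$ consists of the continuous functions $f\colon X\to\Zb$ with
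\[
f(\xi,z)=\sum_{s\xi\text{ reduced}}f(s\xi,Sz).
\]
If $f$ depends on only $j\ge2$ letters of $\xi$, this equation shows that it depends on only $j-1$ letters. So $f$ is a vector $(f_t(z))_t$ indexed by the first letter, and $f_t(z)=\sum_{s\ne t^{-1}}f_s(Sz)$. The matrix of this system is symmetric, with eigenvalues $2n-1$, $-1$ and $1$. The component of $f$ for $2n-1$ vanishes as $f$ is bounded, and that for $-1$ vanishes as $S^2$ is minimal. Hence $f$ is a constant vector with $f_{t^{-1}}=-f_t$, and $H_1\cong\Zb^n$.

By Theorem~\ref{thm: free}(1), $[X]$ has order $n-1$, and $\Fb_n$ is the only free group that generates $R$. The rank is remembered although there is no invariant probability measure. Now take a non-empty clopen set $U\subset X$ with $[U]=0$, which exists by Lemma~\ref{lem: cancellation}. Then $\Fb_m$ generates $R|_U$ exactly for $2\le m\le n-1$. For $n=4$ this is the system mentioned in the introduction.
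\end{example}

\section{Full weights}\label{sec: weights}

From now on, \emph{weight} means $(A,\eps)$-weight for the group $A$ attached to $\Lambda$. A weight $W$ has a locally constant lift $\tilde W\colon D\to\tilde A$ with $\tilde W(h)+\tilde W(\bar h)=\eps$. There are then unique functions $f_v\in C(Y,\Zb)$ with
\begin{equation}\label{eq: lift}
\partial\tilde W-\eps=\sum_vf_v\,\rho_v .
\end{equation}
Another lift changes $f_v$ by an element of $\partial C_1$, so the classes $x_v(W)=[f_v]\in H_0$ depend only on $W$. They are preserved by moves. Indeed, a contraction sums $f_v$ over the collapsed subtrees, and a slide leaves $f_v$ unchanged if we apply~\eqref{eq: slide} to $\tilde W$.

\begin{definition}
A weight is \emph{full} if, in every leaf, every non-empty clopen set of ends has clopen subsets of every measure $a\in A$.
\end{definition}

\begin{definition}
A \emph{$\Lambda$-model} is a tree model with a locally constant graph morphism $\tau$ to $(V,E)$, such that each vertex with label $o(e)$ is the origin of exactly $i(e)$ half-edges with label $e$. We write $Y_v=\tau^{-1}(v)$.
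\end{definition}

Each leaf of a $\Lambda$-model is isomorphic to $\cT_\Lambda$ as a labelled tree. The labels, read in $A$, form a weight $W_\tau$, and $x_v(W_\tau)=[Y_v]$.

\begin{lemma}\label{lem: full}
A weight $W$ on a pruned model fails to be full if and only if there are a prime $p$ and a non-zero homomorphism $\lambda\colon A\to\Zb/p$ such that $\lambda\circ W=0$, or $\lambda\circ W=\lambda(\eps)u$ for an end selection $u$. The weight $W_\tau$ of a $\Lambda$-model is full.
\end{lemma}

\begin{proof}
If such a $\lambda$ exists, there is a shadow all of whose clopen subsets have measure in $\ker\lambda$. So $W$ is not full.

For the converse, note that $W$ takes finitely many values, and that all shadows are non-empty. Call a value $a$ \emph{frequent} if some leaf has two disjoint shadows of measure $a$. Let $B\subset A$ be the submonoid generated by the frequent values.

We claim that every shadow contains a shadow of any given frequent measure $a$. For large $r$, the vertices whose $r$-ball contains two half-edges of weight $a$ with disjoint shadows form a non-empty clopen set. So the half-tree of any half-edge $h$ contains such a ball. The complement of the shadow of $h$ lies in the shadow of a single half-edge leaving the ball. It therefore meets at most one of the two shadows, and the other is contained in the shadow of $h$. This proves the claim. Since a shadow contains arbitrarily many disjoint shadows, it has clopen subsets of every measure in $B$. In particular, $W$ is full if $B=A$.

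Next, $B$ is a group. In a partition of the ends of a leaf into shadows, a value that is not frequent occurs at most once. Hence there are only finitely many possibilities for the sum of the frequent values in the partition, counted with multiplicity. By the claim there is a sequence of partitions in which the multiplicity of every frequent value strictly increases. Two of them give the same sum. Their difference is a relation in which every frequent value has a positive coefficient, so all of these are invertible in $B$.

For $W=W_\tau$ all labels are frequent by (T2). They generate $A$, so $W_\tau$ is full.

Suppose finally that $B\ne A$. As $A$ is finitely generated, there is a non-zero $\lambda\colon A\to\Zb/p$ that vanishes on $B$. In each leaf, the number of pairwise disjoint shadows on which $\lambda\circ W$ is non-zero is bounded. So the measure $\lambda\circ W$ is supported on finitely many ends. Consider the vertices that are the origin of two half-edges on which $\lambda\circ W$ is non-zero. They form a clopen set, which in each leaf lies in the convex hull of finitely many ends. This set is not coarsely dense, and hence it is empty. If $\lambda(\eps)=0$, it follows that $\lambda\circ W=0$. Otherwise $\lambda\circ W$ takes the value $\lambda(\eps)$ on exactly one half-edge at each vertex and vanishes on the others, which gives an end selection.
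\end{proof}

\begin{lemma}\label{lem: algebra}
Let $T$ be a pruned model and $x=(x_v)$ a family in $H_0$. There is a full weight $W$ on $T$ with $x_v(W)=x_v$ for all $v$ if and only if $x$ solves the Euler equations and $d(x)\le\rk H_1$.
\end{lemma}

\begin{proof}
Fix an orientation $u$, taking the end selection if there is one. We identify $H_1$ with $\ker\partial\subset C_1$. This subgroup is pure, so $H_1/pH_1\subset C_1/pC_1$ for every $p$.

The locally constant functions $\tilde W\colon D\to\tilde A$ with $\tilde W(h)+\tilde W(\bar h)=\eps$ correspond bijectively to the homomorphisms
\[
z\colon\tilde A^*\to C_1,\qquad z(\lambda)=\lambda\circ\tilde W-\lambda(\eps)u .
\]
In these terms~\eqref{eq: lift} reads
\begin{equation}\label{eq: boundary}
\partial z(\lambda)=\sum_v\lambda(\rho_v)f_v+\lambda(\eps)(1-\partial u).
\end{equation}
By~\eqref{eq: coker} and Corollary~\ref{cor: invariants}, for given functions $f_v$ such a $z$ exists if and only if their classes solve the Euler equations. Assume that they do and that $[f_v]=x_v$. We are free to add to $z$ any homomorphism $\tilde A^*\to H_1$.

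By Lemma~\ref{lem: full}, the weight is full if and only if $z$ induces an injection $P_p\to C_1/pC_1$ for every $p$. (If there is no end selection, note that $\lambda\circ W=0$ forces $\lambda(\eps)=0$.) For $\lambda\in P$ the last term of~\eqref{eq: boundary} vanishes. So for $\lambda$ representing an element of $P_p$ we have
\[
\beta_p(\lambda)=\bigl[\tfrac1p\,\partial z(\lambda)\bigr],
\]
and this is zero if and only if $z(\lambda)\in H_1+pC_1$. It follows that the weight is full if and only if the induced maps
\[
z_p\colon\ker\beta_p\to H_1/pH_1
\]
are all injective. In particular, fullness implies $d(x)\le\rk H_1$.

Conversely, let $d(x)\le\rk H_1$. The subgroup $P_0=\{\lambda\in P\mid\lambda(\rho_v)=0\text{ for all }v\}$ is a direct summand of $\tilde A^*$, and $z(P_0)\subset H_1$. We have $P_0/pP_0\subset\ker\beta_p\subset P_p$, with equality for all but finitely many $p$. In particular $\rk P_0\le\rk H_1$. So we can modify $z$ in such a way that it maps $P_0$ isomorphically onto a direct summand of $H_1$. Then $z_p$ is injective on $P_0/pP_0$ for every $p$.

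For each of the finitely many exceptional primes, extend this restriction to an injection $z_p'\colon\ker\beta_p\to H_1/pH_1$. The difference $z'_p-z_p$ is induced by a homomorphism $\tilde A^*/P_0\to H_1/pH_1$. By the Chinese remainder theorem, a single homomorphism $\tilde A^*/P_0\to H_1$ lifts all of these. Adding it to $z$ makes every $z_p$ injective.
\end{proof}

\section{From weights to actions}\label{sec: realization}

We want to change a model until the weight of every half-edge is a label. A slide corrects the weights of its rails, but it uses up other half-edges in doing so, and all edges must be corrected in a bounded number of steps. Amenability makes this possible: it lets us arrange that each vertex has many half-edges at its disposal and is responsible for only two edges.

\begin{lemma}\label{lem: coarse}
For every $r$, each tree model has a contraction in which every vertex comes from a subtree containing a ball of radius $r$.
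\end{lemma}

\begin{proof}
Take a non-empty clopen set $Z\subset Y$ whose points are more than $2r$ apart in each leaf. The distance to $Z$ is bounded and locally constant. Let each vertex outside $Z$ choose an edge leading closer to $Z$. Each component of the chosen edges is finite, contains exactly one point of $Z$, and contains the $r$-ball around that point.
\end{proof}

The next lemma is a continuous relative of the fact that an amenable treeing selects at most two ends, see Adams~\cite{Ada}.

\begin{lemma}\label{lem: orientation}
If the action is amenable, every tree model has an orientation $u$ with $\partial u\le2$.
\end{lemma}

\begin{proof}
The maps $\theta_j$ in the definition of amenability can be taken locally constant and finitely supported. Choose an admissible map $\psi\colon X\to Y$. For $y=(x,i)\in Y$, let $\theta_y$ be the image of $\theta_j^x$ under $\gamma\mapsto\psi(\gamma^{-1}x)$. For large $j$ we have $\|\theta_y-\theta_{y'}\|_1<1/3$ whenever $y$ and $y'$ are adjacent.

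Let $t(h)$ be the $\theta_{o(h)}$-measure of the half-tree of $h$. Then $t$ is locally constant and $t(h)+t(\bar h)>2/3$. So there is an orientation supported on $\{t>1/3\}$. The half-trees at a vertex are disjoint, so at most two of them have measure greater than $1/3$.
\end{proof}

The following lemma is known: see~\cite{GGKN} for comparison and~\cite[Theorem~4.2]{Mat} for cancellation. The last step of the argument goes back to Cuntz~\cite{Cun}. We include a short proof.

\begin{lemma}\label{lem: cancellation}
If the action is amenable, then $U\mapsto[U]$ is a bijection from the non-zero types to $H_0$. Every type is represented by a clopen subset of $X$.
\end{lemma}

\begin{proof}
We show first that $U'\preceq U$ for all $U'$ and all non-empty $U$. Let $Y$ be the vertex set of the standard model. After shrinking and moving $U$, we may assume $U\subset Y$. Given $N$, choose $r$ such that each $r$-ball contains $N$ points of $U$. Let $Y'$ and $D'$ be the vertices and half-edges of the contraction in Lemma~\ref{lem: coarse}. Then $N\cdot Y'\preceq U$. By (T3), $Y\preceq C\cdot D'$ with an integer $C$ independent of $r$. By Lemma~\ref{lem: orientation}, $D'\preceq4\cdot Y'$. Since $N$ is arbitrary, every multiple of $Y$ embeds in $U$, and hence so does $U'$.

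Applying this to two copies of $U'$, we see that in the commutative semigroup of non-zero types every equation $a+c=b$ can be solved for $c$. So this semigroup is a group, and it coincides with the Grothendieck group $H_0$.
\end{proof}

We also need a statement about the tree $\cT_\Lambda$ alone. Let $q\colon\Zb^E\to A$ be the natural surjection, and let $\|\cdot\|$ be the $\ell^1$-norm on $\Zb^E$. Call $\mu\in\Zb^E$ \emph{fillable} if it counts the labels of the half-edges leaving some non-empty finite subtree of $\cT_\Lambda$. A fillable vector satisfies $q(\mu)=\eps$.

\begin{lemma}\label{lem: filling}
There is $\nu\in\ker q$, with all coordinates positive, which has the following property. For every $C$ there is $k_0$ such that $Nk\nu+b$ is fillable for all integers $k\ge k_0$ and $N\ge1$ and all $b\in\Zb^E$ with $q(b)=\eps$ and $\|b\|\le CN$.
\end{lemma}

\begin{proof}
Put $\sigma_v=\sum_{o(e)=v}i(e)e$ and $\delta_e=\sigma_{o(\bar e)}-e-\bar e$ in $\Zb^E$. The graph $(V,E)$ is connected, so modulo the $\delta_e$ all the vectors $\sigma_v$ and $e+\bar e$ are equal. Hence the $\delta_e$ generate $\ker q$.

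By (T2) there are pairwise disjoint half-trees in $\cT_\Lambda$, three for each label. The convex hull of their origins yields a fillable vector $\mu_0$ with all coordinates at least $3$. Adding the vertex at the end of a leaving half-edge with label $e$ shows that $\mu_0+\delta_e$ is fillable. Its coordinates are at least $2$. Fix $e_0\in E$, and let $\nu_1,\dots,\nu_l$ be the vectors obtained by subtracting $e_0+\bar e_0$ from $\mu_0$ and from each $\mu_0+\delta_e$. They have positive coordinates, and they generate $\ker q$.

If $\mu$ is fillable and has positive coordinates, then $\mu+\nu_j$ is fillable. To see this, translate a subtree for $\nu_j+e_0+\bar e_0$ so that one of its leaving half-edges with label $\bar e_0$ is opposite to a half-edge with label $e_0$ that leaves a subtree for $\mu$, and join the two subtrees by this edge. Thus $\mu_0+\sum_jn_j\nu_j$ is fillable whenever all $n_j\ge0$.

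Put $\nu=\sum_j\nu_j$. The surjection $\Zb^l\to\ker q$ splits. So there is a constant $C'$ such that $b-\mu_0=\sum_jn_j\nu_j$ with $|n_j|\le C'\|b-\mu_0\|\le C'(C+\|\mu_0\|)N$. Any $k_0\ge C'(C+\|\mu_0\|)$ will do.
\end{proof}

\begin{theorem}\label{thm: realization}
Suppose that the action is amenable, and let $W$ be a full weight on the standard model. Then a contraction, two slides and an expansion turn the standard model into a $\Lambda$-model and $W$ into $W_\tau$.
\end{theorem}

\begin{proof}
Let $\Sigma\subset A$ be the finite set of values of $W$, and fix $e_0\in E$. For $a\in\Sigma$ choose $b_a\in\Zb^E$ with $q(b_a)=e_0-a$. Put $C=1+\max_a\|b_a\|$. Take $\nu$ and $k_0$ from Lemma~\ref{lem: filling}, and fix an integer $k\ge\max(k_0,C)$. Then, coordinatewise,
\begin{equation}\label{eq: bundle}
0\le k\nu+b_a\le2k\nu\qquad(a\in\Sigma).
\end{equation}

\emph{The contraction.} By a \emph{stock} we mean a family of pairwise disjoint sets of half-edges that consists of
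\begin{itemize}
\item one set with $\|5k\nu\|$ elements, called the \emph{kit}, and
\item for each $(a,e)\in\Sigma\times E$, two sets of total weight $e-a$, called \emph{reserves}.
\end{itemize}
There is an $r$ such that the half-edges leaving any finite subtree that contains an $r$-ball include three disjoint stocks. Indeed, fix a vertex $y$. By fullness, its leaf has pairwise disjoint clopen sets of ends with the measures required for the reserves of three stocks, and $3\|5k\nu\|$ further non-empty ones. For large $r$ each of these sets is a union of shadows of half-edges leaving the $r$-ball around $y$. The same then holds for every finite subtree containing this ball. The condition on the ball is open in $y$, so compactness gives a uniform $r$.

Contract as in Lemma~\ref{lem: coarse}. The remaining half-edges keep their weights, which lie in $\Sigma$. Choose an orientation $u$ of the new model as in Lemma~\ref{lem: orientation}. Call $h$ \emph{outgoing} if $u(h)=1$ and \emph{incoming} otherwise. Each vertex has at most two outgoing half-edges, so one of its three stocks consists of incoming half-edges only. Keep one such stock and forget the other two. Assign labels in $E$ to the elements of its kit so that they are counted by $5k\nu$. If $h$ lies in a kit and has label $e$, give $\bar h$ the label $\bar e$.

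\emph{The first slide.} The rails are the edges that have been labelled. Let $h$ be the outgoing half of such an edge, with label $e$. Slide along $h$ a reserve at $o(h)$ of total weight $e-W(h)$, using different reserves for different $h$. The half-edges that move are incoming and lie in no kit, so they do not belong to rails, and this is a legitimate slide. By~\eqref{eq: slide}, the weight of each labelled half-edge now equals its label. All other weights are unchanged. Neither the kits nor the outgoing half-edges have moved.

\emph{The second slide.} Now the rails are the edges that have not been labelled. Let $h$ be the outgoing half of such an edge, and let $a\in\Sigma$ be its weight. From the kit at $o(h)$ take a subset whose labels are counted by $k\nu+b_a$, and slide it along $h$. By~\eqref{eq: bundle} these subsets exist and can be chosen disjoint. They do not belong to rails. The new weight of $h$ is $a+q(k\nu+b_a)=e_0$. Give $h$ the label $e_0$ and $\bar h$ the label $\bar e_0$. Every half-edge now has a label, which equals its weight in $A$, and opposite half-edges have opposite labels.

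\emph{The expansion.} We count the labels at a vertex $y$. Let $j\le2$ be the number of outgoing half-edges at $y$ that belonged to rails of the second slide, and let $s$ be the number of incoming ones. The kit contributes $5k\nu$, less $j$ vectors of the form $k\nu+b_a$. Each of the $s$ incoming half-edges contributes $\bar e_0$, together with a vector $k\nu+b_a$ for the half-edges that arrived along it. The outgoing half-edges contribute at most two further labels. So the count at $y$ is $Nk\nu+b$, where
\[
N=5-j+s\ge s+3,\qquad\|b\|\le(s+2)C\le CN .
\]
Moreover $q(b)=\eps$, because the weights at $y$ sum to $\eps$. By Lemma~\ref{lem: filling} the count is fillable.

Only finitely many counts occur. Choose for each a finite subtree of $\cT_\Lambda$ that fills it. Replace $y$ by this labelled subtree, matching the half-edges at $y$ with those leaving the subtree so that labels agree. The result is a $\Lambda$-model. Its weight $W_\tau$ agrees with the weight obtained from $W$ on all edges that were present before the expansion, and hence everywhere.
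\end{proof}

It remains to pass from a $\Lambda$-model to an action. This is covering theory for graphs of groups~\cite{Bas}, carried out continuously.

\begin{lemma}\label{lem: action}
Given a $\Lambda$-model and $v\in V$, let $Z_v=Y_v\times\Lambda_v$, embedded in $X\times\Nb$ as $|\Lambda_v|$ copies of $Y_v$. Then $\Lambda$ generates $R|_{Z_v}$.
\end{lemma}

\begin{proof}
Let $\alpha_e\colon\Lambda_e\to\Lambda_{o(e)}$ be the edge monomorphisms. Choose $g_h\in\Lambda_{\tau(o(h))}$, locally constant in $h$, such that at each vertex the $g_h$ with $\tau(h)=e$ represent the cosets $\Lambda_{o(e)}/\alpha_e(\Lambda_e)$. Each point of $Z_{o(e)}$ can be written uniquely as $(o(h),g_h\alpha_e(a))$ with $\tau(h)=e$ and $a\in\Lambda_e$. Let each vertex group $\Lambda_w$ act on $Z_w$ by right multiplication, and put
\[
\bigl(o(h),g_h\alpha_e(a)\bigr)\cdot t_e=\bigl(o(\bar h),g_{\bar h}\alpha_{\bar e}(a)\bigr).
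\]
These maps are admissible, and they satisfy $t_{\bar e}=t_e^{-1}$ and $\alpha_e(a)t_e=t_e\alpha_{\bar e}(a)$. So they define a right action on $Z_v$ of the fundamental group based at $v$, which is $\Lambda$. The action is transitive on each leaf, since the leaves are connected. A reduced word that involves some $t_e$ traces a non-trivial path without backtracking in a tree, and so it has no fixed point. The group $\Lambda_v$ acts freely as well. Hence the action is free.
\end{proof}

\section{Conclusion of proofs}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Suppose that $\Lambda$ generates $R|_U$. Then $\Lambda\backslash(U\times\cT_\Lambda)$ is a $\Lambda$-model with $Y_v=\Lambda_v\backslash U$. Its weight $W_\tau$ is full by Lemma~\ref{lem: full}, and the classes $x_v=x_v(W_\tau)=[Y_v]$ satisfy $|\Lambda_v|x_v=[U]$. Lemma~\ref{lem: algebra} shows that $x$ solves the Euler equations and that $d(x)\le\rk H_1$. Amenability was not used.

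Conversely, let $x$ be as in (2). By Lemma~\ref{lem: algebra}, the standard model has a full weight $W$ with $x_v(W)=x_v$. Moves preserve these classes, so Theorem~\ref{thm: realization} gives a $\Lambda$-model with $[Y_v]=x_v$. By Lemma~\ref{lem: action}, $\Lambda$ generates $R|_{Z_v}$, where $Z_v$ is non-empty and $[Z_v]=|\Lambda_v|x_v=[U]$. By Lemma~\ref{lem: cancellation} there is an admissible bijection $Z_v\to U$, and it carries the action to $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: free}]
(1) Write $\Fb_m$ as the fundamental group of a rose with trivial groups. Then $\tilde A$ has the basis $e_1,\dots,e_m,\eps$, and the only relation is $\rho=(m-1)\eps$. We must take $x=[U]$, and the Euler equations say that $\chi=(1-m)[U]$.

If there is no boundary factor, then $P$ has rank $m$ and vanishes on $\rho$, so $d(x)=m$. Suppose there is one. Then $P$ has rank $m+1$ and $(m-1)[U]=-\chi=0$. If $p$ does not divide $m-1$, then $\ker\beta_p=P_p$ has dimension $m$. If $p$ divides $m-1$, then $P_p=P/pP$ and
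\[
\beta_p(\lambda)=\lambda(\eps)\,\frac{m-1}{p}\,[U].
\]
So $d(x)=m$ if $[U]$ has order exactly $m-1$, and $d(x)=m+1$ otherwise. Now apply Theorem~\ref{thm: main}.

(2) Here $U=X$ and $\chi=(1-n)[X]$. In view of (1) and~\eqref{eq: PV}, it suffices to exclude the case in which there is a boundary factor, $\rk H_1=m$, and $[X]$ has order $m-1$. In that case $(n-1)[X]=-\chi=0$, so $m\le n$. Since $\Fb_n$ generates $R$, part (1) also gives $n\le\rk H_1=m$. This contradicts $m\ne n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: universal}]
Clearly (1) implies (2). If (2) holds, Theorem~\ref{thm: free} gives $\chi=-[X]=-2[X]$ and $\rk H_1\ge m$ for all $m$, which is (3). If (3) holds, then $x=0$ satisfies condition (2) of Theorem~\ref{thm: main} for every $\Lambda$.
\end{proof}

\section{Further directions}

The main question left open is whether amenability can be removed from Theorem~\ref{thm: free}(2). It enters only through Lemma~\ref{lem: orientation}, which is used to share out the work in Theorem~\ref{thm: realization} and to prove cancellation. Minimal actions of non-amenable groups need not have comparison~\cite{BP}, so a general criterion may have to involve the monoid of types and not just $H_0$. For measure preserving systems, a version of Theorem~\ref{thm: main} would be a continuous form of Hjorth's theorem.

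A second question concerns uniqueness. Boyle and Tomiyama~\cite{BT} showed that a Cantor minimal $\Zb$-system is determined up to flip conjugacy by its class under topological orbit equivalence. Our proof produces an action of $\Lambda$ from each full weight with $|\Lambda_v|x_v(W)=[X]$. It would be interesting to know how two actions with the same weight are related.

Finally, our method is confined to trees, where the quasi-isometry class is known in advance, and it yields no new quasi-isometries between groups. The same question can be asked for other classes with many quasi-isometries, such as free products of one-ended groups, surface groups and Baumslag--Solitar groups. We do not know whether homology determines the generating groups of an amenable system in these cases.

\end{document}
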